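\documentclass[leqno,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{main}{Comparison theorem for edges}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ve}{\varepsilon}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\tr}{tr}

\title{Lower Curvature Bounds for Extremal Edges\\ of Alexandrov Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
It is an open problem whether an extremal subset of codimension two in an
Alexandrov space inherits the ambient lower curvature bound. We prove that it
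does when it is an edge, that is, a Riemannian manifold along which the ambient
metric has a conical first order expansion. No smoothness is required off the
edge. The conclusion holds for all cone angles up to $\pi$, which is the range
allowed by extremality, and fails for every angle between $\pi$ and $2\pi$.
\end{abstract}

\section{Introduction}

A.\,D.~Alexandrov proved that a convex surface in Euclidean space has
non-negative curvature in its intrinsic metric (\cite{A}). Buyalo (\cite{B})
obtained a lower curvature bound for convex hypersurfaces of Riemannian
manifolds, and Alexander, Kapovitch and Petrunin (\cite{AKP}) made it sharp.
Burago, Gromov and Perelman asked in \cite[13.4]{BGP} for the same statement
about the boundary of an Alexandrov space. It was known for leaf spaces
(\cite{GMP}), and a recent preprint of Lebedeva treats the general case:

\begin{theorem}[\cite{L}]
Each boundary component of an Alexandrov space of curvature $\ge\kappa$ and of
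dimension at least three has curvature $\ge\kappa$ in its intrinsic metric.
\end{theorem}

The boundary is the first example of an extremal subset. A closed subset $E$ of
an Alexandrov space $X$ is {\em extremal} if, for each $q\notin E$, every local
minimum point of $d(q,\cdot)|_E$ is a critical point of $d(q,\cdot)$ in $X$.
Perelman and Petrunin, who introduced the notion, asked whether primitive
extremal subsets inherit the curvature bound (\cite[6.1]{PP}). The answer
depends on the codimension:

\begin{theorem}[{\cite[Section 1]{P1}}]
A primitive extremal subset of codimension at least three need not inherit the
lower curvature bound.
\end{theorem}

\noindent
Codimension two was left open in \cite{P1}. It presents a difficulty even when
$E$ is smooth and $X\setminus E$ is Riemannian. A smooth convex boundary is
handled at once by the Gauss equation. In codimension two, the second
fundamental form of a submanifold parallel to $E$ has a limit which depends on
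the direction from which it approaches $E$. Its contribution to the Gauss
equation may be negative in some directions. We will show that it cannot be
negative in all of them.

\bigskip

We begin with the local model. By a {\em normal cone} $C$ we mean either the
flat cone $C_\alpha$ over a circle of length $\alpha\in(0,2\pi)$, or $\R^m$
with $m\ge2$. We put $m=2$ in the first case. The vertex is denoted by $o$, and
$|y|:=d(o,y)$. A {\em model} $(C,g,A)$ consists of a normal cone, a smooth
Riemannian metric $g$ near $0\in\R^k$, $k\ge2$, written in normal coordinates,
and a continuous map $y\mapsto A_y$ from $C$ to the symmetric bilinear forms on
$\R^k$ such that $A_{ty}=tA_y$ for $t\ge0$. It defines the length element
\begin{equation}\label{model}
\tilde g=g_x(dx,dx)-2A_y(dx,dx)+|dy|^2
\end{equation}
near $(0,o)\in\R^k\times C$, and hence a distance $\tilde d$. We set
\[
s(x,y):=|x|^2+|y|,\qquad Q(\ve):=\{s\le\ve\}.
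\]
Hereafter $X$ is a complete finite dimensional Alexandrov space of curvature
$\ge\kappa$.

\begin{definition}\label{def:exp}{\bf (Expansion)}
The space $X$ has the {\em expansion} $(C,g,A)$ at $p$ if there is a map
$\Phi:Q(\ve_0)\to X$ with $\Phi(0,o)=p$ such that
\[
\sup_{q,q'\in Q(\ve)}
\bigl|d(\Phi(q),\Phi(q'))^2-\tilde d(q,q')^2\bigr|=o(\ve^2)
\qquad(\ve\downarrow0).
\]
\end{definition}

\begin{definition}\label{def:edge}{\bf (Edge)}
Let $E\subset X$ be a closed subset which is a smooth $k$-manifold with a smooth
Riemannian metric $g_E$. We call $E$ an {\em edge} if each $p\in E$ admits a
model $(C,g,A)$ and a bi-Lipschitz homeomorphism $\Phi$ from a neighborhood of
$(0,o)$ onto a neighborhood of $p$ with the following properties.
\begin{itemize}
\item[(E--1)] $\Phi^{-1}(E)=\{y=o\}$, the map $\Phi(\cdot,o)$ is a normal chart
of $(E,g_E)$ at $p$, and $g$ is the expression of $g_E$ in this chart.
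\item[(E--2)] There is a non-decreasing function $\eta$ with $\eta(0+)=0$ such
that every Lipschitz curve $\gamma=(x,y)$ satisfies, almost everywhere,
\[
\bigl|\,|(\Phi\circ\gamma)'|^2-\tilde g(\gamma',\gamma')\bigr|
\le\eta(s)\bigl(s|x'|^2+|y'|^2\bigr).
\]
\end{itemize}
Here $|(\Phi\circ\gamma)'|$ is the metric speed in $X$. The {\em codimension}
of $E$ is $m$.
\end{definition}

Our main theorem reads as follows.

\begin{main}
Suppose that $X$ has the expansion $(C,g,A)$ at some point, and that one of the
following conditions holds:
\begin{itemize}
\item[{\rm(a)}] $C=C_\alpha$ with $\alpha\le\pi$.
\item[{\rm(b)}] $C=\R^m$, and $A$ is invariant under a subgroup of $O(m)$ which
fixes no non-zero vector.
\end{itemize}
Then all sectional curvatures of $g$ at $0$ are at least $\kappa$.

In particular, each component of an extremal edge of codimension two in $X$,
with its intrinsic metric, is an Alexandrov space of curvature $\ge\kappa$.
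\end{main}

\noindent
Condition (b) is meant for fixed point sets of isometries, and it puts no bound
on the codimension. The bound on the angle in (a) cannot be relaxed:

\begin{theorem}\label{thm:sharp}
For every $\alpha\in(\pi,2\pi)$ there is a compact $4$-dimensional Alexandrov
space of curvature $\ge1$ which contains a flat torus as an edge with normal
cone $C_\alpha$.
\end{theorem}

We do {\bf not} settle the problem for arbitrary extremal subsets of
codimension two. We do not know that such a subset has an expansion at almost
every point, and our method says nothing about curvature concentrated at points
without one. On the other hand, Definition \ref{def:edge} involves no
derivatives of the ambient metric, and it covers the usual conical edge metrics:

\begin{example}
Suppose that near each point of $E$ the space $X$ is the completion of
\[
dr^2+r^2\lambda^2(d\theta+\omega_i\,dx^i)^2+h_{ij}\,dx^idx^j,
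\qquad\theta\in\R/2\pi\Z,
\]
where $\lambda>0$ and $\omega_i$ are continuous in $(x,\theta,r)$ up to $r=0$,
and $h=g_E-2r\,a(x,\theta)+o(r)$ uniformly, with $h$ and $a$ continuous. Then
$E$ is an edge. At $x=0$ we take the cone of angle
$\int\lambda(0,\theta,0)\,d\theta$ and $A=r\,a(0,\theta)$. The cross terms
satisfy (E--2), because $2r|x'||y'|\le\sqrt r\,(r|x'|^2+|y'|^2)$. The cone
angle may vary along $E$.
\end{example}

In what follows, $c$ denotes a positive constant which may change from line to
line, but does not depend on the small parameters $\ve,\rho,\delta,T$. Shortest
curves are parametrized on $[0,1]$ with constant speed, so that their energy is
the squared distance. The symbol $\|\cdot\|$ is the norm of $L^2([0,1])$.

\section{Outline of Sections 3 to 8}

Fix a plane $\sigma\subset\R^k$ with an orthonormal basis $e_1,e_2$, and let
$K(\sigma)$ be its sectional curvature with respect to $g$ at $0$. We write
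$A_{ij}(y):=A_y(e_i,e_j)$. Wherever $A$ is differentiable, we put
\begin{equation}\label{D}
\cD:=\langle\nabla A_{11},\nabla A_{22}\rangle-|\nabla A_{12}|^2 .
\end{equation}
This is the term contributed to the Gauss equation by the slices
$\{y=\text{const}\}$.

The only property of $X$ used in Sections \ref{sec:loc} to \ref{sec:quad} is the
comparison for quadruples of points. We apply it to quadruples lying at distance
about $\rho$ from $\{y=o\}$ and having diameter about
\begin{equation}\label{T}
T:=\sqrt{\delta\rho}.
\end{equation}
We always let first $\rho\downarrow0$ and then $\delta\downarrow0$. In Section
\ref{sec:loc} we confine the shortest curves between such points, and in Section
\ref{sec:len} we compute their lengths. In Section \ref{sec:quad} the terms of
order $\delta\rho^2$ show that $A$ is convex, and the terms of order
$\delta^2\rho^2$ show that $K(\sigma)\ge\kappa+\cD$ almost everywhere.

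Section \ref{sec:mean} contains the Key Lemma (Lemma \ref{key}): convexity makes
the mean value of $\cD$ non-negative when $\alpha\le\pi$. The main theorem is
proved in Section \ref{sec:main}, and Theorem \ref{thm:sharp} in Section
\ref{sec:sharp}.

\section{Shortest curves near an edge}\label{sec:loc}

This section shows that shortest curves respect the neighborhoods $Q(\ve)$. We
consider any length metric near $(0,o)$ which is bi-Lipschitz to the product
metric, and for which the speed of a Lipschitz curve $\gamma=(x,y)$ satisfies
\begin{equation}\label{rough}
(1-cs)|x'|^2+\tfrac12|y'|^2\le|\gamma'|^2\le(1+cs)|x'|^2+2|y'|^2 .
\end{equation}
The model metric $\tilde d$ is of this kind. By (E--2), so is the metric of $X$
in a chart of an edge.

\begin{lemma}\label{loc}
For small $\ve$, a shortest curve $\gamma=(x,y)$ between two points of $Q(\ve)$
satisfies $\|x'\|^2\le c\ve$ and $\|y'\|\le c\ve$. Hence it lies in $Q(c\ve)$.
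\end{lemma}

\begin{proof}
Put $w:=x(1)-x(0)$, so that $|w|^2\le4\ve$. A product geodesic between the end
points stays in $Q(\ve)$, since $s$ is convex along it. Thus the energy of
$\gamma$ is at most $(1+c\ve)|w|^2+8\ve^2$. This gives
$\|x'\|^2+\|y'\|^2\le c\ve$, and so $s\le c\ve+\|y'\|$ along $\gamma$. By
(\ref{rough}),
\[
(1-c\ve-c\|y'\|)|w|^2+\tfrac12\|y'\|^2\le(1+c\ve)|w|^2+8\ve^2 .
\]
Therefore $\|y'\|^2\le c\ve^2+c\ve\|y'\|$, which gives $\|y'\|\le c\ve$.
\end{proof}

\begin{lemma}\label{edge-exp}
At each point of an edge, $X$ has the expansion $(C,g,A)$ given by Definition
\ref{def:edge}.
\end{lemma}

\begin{proof}
Take a shortest curve, for either of the two metrics, between two points of
$Q(\ve)$. By (E--2) and Lemma \ref{loc}, its energies in the two metrics differ
by at most $c\,\eta(c\ve)\ve^2$. The same bound then holds for the squared
distances.
\end{proof}

\section{Length of shortest curves in the model}\label{sec:len}

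Throughout this section we fix $y_0\in C\setminus\{o\}$. We identify a small
convex ball $B=B(y_0,R)\subset C\setminus\{o\}$ isometrically with a ball in
$\R^m$, in such a way that the dilations of $C$ become scalar multiplications.
The number $T$ is given by (\ref{T}), and $\delta$ is small. We write
$\omega(\delta)$ for any quantity which tends to $0$ with $\delta$.

\begin{lemma}\label{first}
Let $y_1,y_2\in B(y_0,R/4)$, and let $v_1,v_2\in\R^k$ have norm at most $1$. Put
$q_i:=(Tv_i,\rho y_i)$, $w:=v_2-v_1$ and $u:=y_2-y_1$. Then
\[
\tilde d(q_1,q_2)^2
=T^2|w|^2+\rho^2|u|^2-2\delta\rho^2\int_0^1A_{y_1+tu}(w,w)\,dt+\mathcal E,
\]
where $\limsup_{\rho\downarrow0}|\mathcal E|/(\delta\rho^2)\le\omega(\delta)$.
\end{lemma}

\begin{proof}
Let $\gamma=(x,y)$ be a shortest curve from $q_1$ to $q_2$, and let $\gamma_0$
be the straight segment. Both lie in $Q(c\rho)$ by Lemma \ref{loc}. Comparing
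their energies, we have
\[
(1-c\rho)\|x'\|^2+\|y'\|^2\le(1+c\rho)T^2|w|^2+\rho^2|u|^2 .
\]
Since $\|x'\|^2=T^2|w|^2+\|x'-Tw\|^2$, we get
\begin{equation}\label{near}
\tfrac12\|x'-Tw\|^2+\bigl(\|y'\|^2-\rho^2|u|^2\bigr)\le c\,\delta\rho^2,
\end{equation}
and both terms on the left are non-negative. For small $\delta$, the length of
$y/\rho$ is thus less than $3R/4$, so that $y/\rho$ stays in $B$. The second
term of (\ref{near}) is then $\|y'-\rho u\|^2$. Hence
\[
\|x'-Tw\|\le c\sqrt\rho\,T,\qquad
\sup_t|y(t)/\rho-y_1-tu|\le c\sqrt\delta .
\]
In particular $|x|\le cT$. Since $g_x$ is Euclidean up to $O(|x|^2)$, and $A$ is
homogeneous and uniformly continuous on $B$,
\begin{align*}
\int_0^1g_x(x',x')\,dt&=\|x'\|^2+O(\delta^2\rho^2),\\
\int_0^1A_y(x',x')\,dt&=\delta\rho^2\Bigl(\int_0^1A_{y_1+tu}(w,w)\,dt
+O(\sqrt\rho)+\omega(\delta)\Bigr).
\end{align*}
Together with $\|x'\|\ge T|w|$ and $\|y'\|\ge\rho|u|$, these formulas give the
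lower bound for $\mathcal E$. They hold for $\gamma_0$ as well, and then give
the upper bound.
\end{proof}

Next, assume that $A$ is Lipschitz on $C$ and differentiable at $y_0$, and let
$L$ be its differential there. By homogeneity $L_{y_0}=A_{y_0}$, so that
\begin{equation}\label{lin}
|A_y-L_y|\le\omega(\delta)\,\delta\rho
\quad\text{whenever}\quad|y-\rho y_0|\le c\,\delta\rho .
\end{equation}
Since $L$ is linear,
\[
g_L:=g_x(dx,dx)-2L_y(dx,dx)+|dy|^2
\]
is a smooth Riemannian metric near the origin of $\R^k\times\R^m$. Let $d_L$ be
its distance.

\begin{lemma}\label{second}
Fix $b>0$. For small $\rho$, any two points $q_1,q_2$ of the set
$\{|x|\le bT,\ |y-\rho y_0|\le bT^2\}$ satisfy
\[
|\tilde d(q_1,q_2)^2-d_L(q_1,q_2)^2|\le\omega(\delta)\,T^4 .
\]
\end{lemma}

\begin{proof}
Let $\gamma=(x,y)$ be a shortest curve for either metric. Its length is at most
$cT$, so that $|x|\le cT$, $\|x'\|\le cT$ and
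$\ell:=\max_t d(y(t),\rho y_0)\le cT$. Put $w:=x(1)-x(0)$ and
$\bar h:=g_0-2A_{\rho y_0}$. Along $\gamma$, the $dx$-part of the metric differs
from $\bar h$ by at most $c(T^2+\ell)$. Comparison with the straight segment
yields
\[
\bigl(1-c(T^2+\ell)\bigr)\bar h(w,w)+\|y'\|^2\le(1+cT^2)\bar h(w,w)+cT^4 .
\]
Thus $\|y'\|^2\le cT^2(T^2+\ell)$. Since $\ell\le bT^2+\|y'\|$, we obtain
$\ell\le cT^2=c\,\delta\rho$. So $y$ stays in $\rho B$, and by (\ref{lin}) the
energies of $\gamma$ in the two metrics differ by at most
$\omega(\delta)\,\delta\rho\,T^2$.
\end{proof}

\section{Small quadruples}\label{sec:quad}

Throughout this section, $X$ has the expansion $(C,g,A)$ at some point. Recall
from \cite{BGP} that, for distinct points $p_0,p_1,p_2,p_3\in X$, the three
comparison angles $\tilde\angle_\kappa\,p_ip_0p_j$ have sum at most $2\pi$. We
write $d_{ij}:=d(p_i,p_j)$, and $i<j$ stands for $1\le i<j\le3$.

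\begin{lemma}\label{four}
Let all $d_{ij}$ be at most $cT$, with $T$ small. Then
\begin{equation}\label{four1}
\sum_{i<j}d_{ij}^2\le3\sum_{i=1}^3d_{0i}^2+cT^4 .
\end{equation}
If moreover $|d_{0i}^2-T^2|\le\beta T^4$ for $i=1,2,3$, where $\beta\le1$, then
\begin{equation}\label{four2}
\min_{i<j}d_{ij}^2\le3T^2-\frac\kappa4T^4+3\beta T^4+cT^6 .
\end{equation}
\end{lemma}

\begin{proof}
In the plane of curvature $\kappa$, consider two sides $l_1,l_2\le cT$ enclosing
an angle $\vartheta$. The square of the third side is increasing in $\vartheta$,
and equals
\[
l_1^2+l_2^2-2l_1l_2\cos\vartheta
-\frac\kappa3\,l_1^2l_2^2\sin^2\vartheta+O(T^6).
\]
One of the comparison angles is at most $2\pi/3$, and (\ref{four2}) follows. For
(\ref{four1}), enlarge the three angles, keeping each at most $\pi$, until their
sum is $2\pi$. They are then the angles between vectors $w_i\in\R^2$ with
$|w_i|=d_{0i}$. We have $d_{ij}^2\le|w_i-w_j|^2+cT^4$ and
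\begin{equation}\label{ident}
\sum_{i<j}|w_i-w_j|^2=3\sum_i|w_i|^2-\Bigl|\sum_iw_i\Bigr|^2,
\end{equation}
which proves the claim.
\end{proof}

Let $v_1,v_2,v_3\in\sigma$ be unit vectors with sum $0$. For a continuous field
$S$ of symmetric bilinear forms on $\sigma$, define
\[
\cL(S):=\sum_{i<j}\int_0^1S_{v_i+t(v_j-v_i)}(v_j-v_i,v_j-v_i)\,dt
-3\sum_i\int_0^1S_{tv_i}(v_i,v_i)\,dt .
\]

\begin{lemma}\label{SV}
If the entries of $S$ are polynomials of degree at most two, then
\[
\cL(S)=\tfrac38W(S),\qquad
W(S):=\partial_2^2S_{11}+\partial_1^2S_{22}-2\partial_1\partial_2S_{12}.
\]
\end{lemma}

\begin{proof}
Here $W(S)$ is a constant. If it is zero, then $S$ is the symmetrized derivative
of a vector field $\xi$, by Saint-Venant's compatibility criterion. Since
$\sum v_i=0$, we then have
\[
\cL(S)=\sum_{i<j}\langle\xi(v_j)-\xi(v_i),v_j-v_i\rangle
-3\sum_i\langle\xi(v_i)-\xi(0),v_i\rangle=0 .
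\]
Hence $\cL$ is a multiple of $W$. For $S_v=|v|^2\langle\cdot,\cdot\rangle$ we
find $W=4$ and $\cL=\frac92-3=\frac32$.
\end{proof}

\begin{proposition}{\bf (Convexity)}\label{convex}
In flat coordinates on $C\setminus\{o\}$, for all constant vectors $u,w\in\R^m$,
\begin{equation}\label{block}
\partial_u^2A_{11}+2\,\partial_u\partial_wA_{12}+\partial_w^2A_{22}\ge0
\end{equation}
in the sense of distributions. In particular, $y\mapsto A_y(e,e)$ is locally
convex on $C\setminus\{o\}$ for each $e\in\R^k$, and $A$ is Lipschitz on $C$.
\end{proposition}

\begin{proof}
Take $B(y_0,R)$ as in Section \ref{sec:len}, a point $y\in B(y_0,R/8)$, and a
linear map $M:\sigma\to\R^m$ of norm less than $R/8$. We apply (\ref{four1}) to
the images under $\Phi$ of the points
\[
(0,\rho y),\qquad(Tv_i,\rho(y+Mv_i)),\quad i=1,2,3 .
\]
These points lie in $Q(c\rho)$. So the squared distances in $X$ are given by
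Lemma \ref{first} up to $o(\rho^2)$. The terms $T^2|w|^2+\rho^2|u|^2$ of that
lemma cancel in (\ref{four1}), by (\ref{ident}). With
$S_v:=A_{y+Mv}|_\sigma$, what remains is
\[
-2\delta\rho^2\cL(S)\le c\,\delta^2\rho^2+\omega(\delta)\,\delta\rho^2+o(\rho^2).
\]
Dividing by $\delta\rho^2$ and passing to the two limits, we get $\cL(S)\ge0$.

This inequality is linear in $A$, and holds for all $y$ near $y_0$. It therefore
holds near $y_0$ for the convolution $\hat A$ of $A$ with any smooth non-negative
kernel of small support. Replace $M$ by $\tau M$ and let $\tau\downarrow0$.
Taylor's formula and Lemma \ref{SV} give
\[
\partial_{Me_2}^2\hat A_{11}+\partial_{Me_1}^2\hat A_{22}
-2\,\partial_{Me_1}\partial_{Me_2}\hat A_{12}\ge0 .
\]
This proves (\ref{block}), with $u=Me_2$ and $w=-Me_1$.

The case $w=0$ says that $A_{11}$ is locally convex, and $e_1$ may be any unit
vector of $\R^k$. By polarization, $A$ is locally Lipschitz off the vertex. It
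is then Lipschitz on $C$ by homogeneity.
\end{proof}

\begin{proposition}{\bf (Gauss inequality)}\label{gauss}
If $A$ is differentiable at $y_0\ne o$, then $K(\sigma)\ge\kappa+\cD(y_0)$.
\end{proposition}

\begin{proof}
Let $g_L$ be as in Section \ref{sec:len}. The slice $\{y=0\}$ has the induced
metric $g$. Its second fundamental form at the origin sends $(e_i,e_j)$ to
$\nabla A_{ij}(y_0)$. By the Gauss equation, the sectional curvature of $g_L$ at
the origin in the direction of $\sigma$ is
\[
K_L=K(\sigma)-\cD(y_0).
\]
At $q_0:=(0,\rho y_0)$, choose three vectors $\xi_i\in\sigma\times\{0\}$ which
have unit length and mutual angles $2\pi/3$ with respect to $g_L$. Put
$q_i:=\exp_{q_0}(T\xi_i)$, using the exponential map of $g_L$. Since $g_L$ is
smooth and $q_0$ tends to the origin,
\[
d_L(q_0,q_i)=T,\qquad
d_L(q_i,q_j)^2=3T^2-\frac{K_L}4T^4+o(T^4)\qquad(\rho\downarrow0).
\]
The $\xi_i$ have no $y$-component. Hence Lemma \ref{second} applies to the four
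points, with a constant $b$ independent of $\delta$ and $\rho$. These points lie
in $Q(c\rho)$, and $o(\rho^2)=o(T^4)$ for fixed $\delta$. Thus the squared
distances between the points $\Phi(q_i)$ differ from those above by at most
$(\omega(\delta)+o(1))T^4$. Now (\ref{four2}) gives
$K_L\ge\kappa-\omega(\delta)$, and we let $\delta\downarrow0$.
\end{proof}

\section{The mean value of the Gauss term}\label{sec:mean}

This section is independent of the space $X$. For symmetric $2\times2$ matrices
$P,P'$, let
\[
D(P,P'):=\tfrac12(P_{11}P'_{22}+P_{22}P'_{11})-P_{12}P'_{12}
\]
be their mixed discriminant, so that $D(P,P)=\det P$. It is half the trace of
the product of $P$ with the adjugate of $P'$. Hence $D(P,P')\ge0$ when $P$ and
$P'$ are positive semidefinite.

\begin{lemma}{\bf (Key lemma)}\label{key}
Let $0<\alpha\le\pi$, and let $a$ be a Lipschitz map from $\R/\alpha\Z$ to the
symmetric $2\times2$ matrices. If $a''+a$ is positive semidefinite in the sense
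of distributions, then
\[
\int_0^\alpha(\det a+\det a')\,d\theta\ge0 .
\]
\end{lemma}

\begin{proof}
Mollification preserves the hypothesis and converges in $W^{1,2}$. So we may
assume that $a$ is smooth. Put $b:=a''+a\ge0$, and let $G$ be the
$\alpha$-periodic function with
\begin{equation}\label{G}
G(\theta)=\cos(\theta-\alpha/2),\qquad0\le\theta\le\alpha .
\end{equation}
Then $G''+G$ is $2\sin(\alpha/2)$ times the Dirac mass at $0$. The equation
$f''+f=0$ has no non-zero $\alpha$-periodic solution, and hence
\[
2\sin(\alpha/2)\,a(\theta)=\int_0^\alpha G(\theta-t)\,b(t)\,dt .
\]
Since $D$ is bilinear,
\begin{equation}\label{double}
4\sin^2\frac\alpha2\int_0^\alpha(\det a+\det a')\,d\theta
=\int_0^\alpha\!\!\int_0^\alpha N(t,t')\,D(b(t),b(t'))\,dt\,dt',
\end{equation}
where
\[
N(t,t'):=\int_0^\alpha
\bigl\{G(\theta-t)G(\theta-t')+G'(\theta-t)G'(\theta-t')\bigr\}\,d\theta .
\]
The last integrand is the cosine of the difference between the representatives
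of $\theta-t$ and $\theta-t'$ in $[0,\alpha)$. Let $\tau\in[0,\alpha/2]$ be the
distance from $t$ to $t'$ on the circle. The absolute value of that difference
is $\tau$ on an arc of length $\alpha-\tau$, and $\alpha-\tau$ on the remaining
arc. Therefore
\[
N(t,t')=(\alpha-\tau)\cos\tau+\tau\cos(\alpha-\tau).
\]
Since $\alpha\le\pi$, we have $\cos(\alpha-\tau)\ge\cos(\pi-\tau)=-\cos\tau$.
Thus
\[
N(t,t')\ge(\alpha-2\tau)\cos\tau\ge0,
\]
and the right-hand side of (\ref{double}) is non-negative.
\end{proof}

For a Euclidean normal cone we use a matrix version of Hu's Gaussian correlation
inequality for convex functions (\cite{H}). The interpolation in the proof is
the standard one for such inequalities.

\begin{lemma}\label{hu}
Let $m\ge2$, and let $P=(P_{ij})$ be a Lipschitz map from $\R^m$ to the symmetric
$2\times2$ matrices. Suppose that $(\ref{block})$ holds for the $P_{ij}$ on
$\R^m\setminus\{0\}$. If $Y$ is a standard Gaussian vector in $\R^m$, then
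\[
\mathbb E\sum_{\mu=1}^m\det\partial_\mu P(Y)
\ge\sum_{\mu=1}^m\det\mathbb E\,\partial_\mu P(Y).
\]
\end{lemma}

\begin{proof}
The inequality (\ref{block}) extends across the origin. Indeed, $\nabla P$ is
bounded, so that cutting off a test function in a ball of radius $\ve$ causes an
error $O(\ve^{m-1})$. By mollification and dominated convergence, we may then
assume that $P$ is smooth, with bounded derivatives of all positive orders.

Let $Y'$ be an independent copy of $Y$, and put
\[
Y_t:=tY+\sqrt{1-t^2}\,Y',\qquad
F(t):=\mathbb E\sum_\mu D(\partial_\mu P(Y),\partial_\mu P(Y_t)).
\]
We have to show that $F(1)\ge F(0)$. Gaussian integration by parts gives
\[
F'(t)=\mathbb E\sum_{\mu,\nu}
D(\partial_\mu\partial_\nu P(Y),\partial_\mu\partial_\nu P(Y_t)),\qquad0<t<1 .
\]
With $H_{ij}:=\Hess P_{ij}(Y)$ and $H'_{ij}:=\Hess P_{ij}(Y_t)$, the sum equals
\[
\frac12\tr\left[
\begin{pmatrix}H_{11}&H_{12}\\H_{12}&H_{22}\end{pmatrix}
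\begin{pmatrix}H'_{22}&-H'_{12}\\-H'_{12}&H'_{11}\end{pmatrix}\right].
\]
Both factors are positive semidefinite by (\ref{block}). Hence $F'\ge0$.
\end{proof}

\section{The comparison theorem for edges}\label{sec:main}

We now combine Sections \ref{sec:quad} and \ref{sec:mean} to prove the main
theorem.

\begin{theorem}\label{thm:point}
If $X$ has an expansion $(C,g,A)$ satisfying {\rm(a)} or {\rm(b)}, then
$K(\sigma)\ge\kappa$ for every plane $\sigma\subset\R^k$.
\end{theorem}

\begin{proof}
By Proposition \ref{convex}, $A$ is Lipschitz, and so differentiable almost
everywhere. In view of Proposition \ref{gauss}, it suffices to show that $\cD$
has a non-negative mean value.

In case (a), write $A|_\sigma=r\,a(\theta)$ in polar coordinates. For
$e\in\sigma$, the local convexity of $r\,a(\theta)(e,e)$ means that
$(a''+a)(e,e)\ge0$. In the orthonormal polar frame we have
$\nabla A_{ij}=(a_{ij},a_{ij}')$, so that $\cD=\det a+\det a'$. Hence Lemma
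\ref{key} applies.

In case (b), each vector $\mathbb E\,\nabla A_{ij}(Y)$ is fixed by the group, and
is therefore zero. Since $\cD=\sum_\mu\det\partial_\mu(A|_\sigma)$, Lemma
\ref{hu} gives $\mathbb E\,\cD(Y)\ge0$.
\end{proof}

\begin{theorem}
Each component of an extremal edge $E\subset X$ of codimension two, with its
intrinsic metric, is an Alexandrov space of curvature $\ge\kappa$.
\end{theorem}

\begin{proof}
Fix $p\in E$, and let $\alpha$ be the angle of the normal cone $C$ at $p$. By
(E--2), the bi-Lipschitz constants of $\Phi$ with respect to the product metric
tend to $1$ on small neighborhoods of $(0,o)$. This has two consequences. The
intrinsic metric of $E$ is the distance of $g_E$, and the tangent cone of
$(X,E)$ at $p$ is $(\R^k\times C,\R^k\times\{o\})$.

The tangent cone of an extremal subset is extremal in the ambient tangent cone
(\cite{PP}). For $\xi\in C\setminus\{o\}$, the distance from $(0,\xi)$ attains
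its minimum over $\R^k\times\{o\}$ at $(0,o)$, which is thus a critical point.
So every direction of $C$ makes an angle at most $\pi/2$ with $\xi$, that is,
$\alpha\le\pi$.

By Lemma \ref{edge-exp} and Theorem \ref{thm:point}, the sectional curvature of
$g_E$ is at least $\kappa$. Each component of $E$ is complete, because $E$ is
closed in $X$. The Toponogov comparison theorem finishes the proof.
\end{proof}

\section{Cone angles larger than $\pi$}\label{sec:sharp}

This last section proves Theorem \ref{thm:sharp}. We fix $\alpha\in(\pi,2\pi)$.
The kernel $N$ of Lemma \ref{key} is now negative at $\tau=\alpha/2$, and we
place the curvature accordingly.

\begin{lemma}\label{pair}
There are smooth functions $f_1,f_2$ on $\R/\alpha\Z$ such that $f_i''+f_i\ge0$
and $1+f_1f_2+f_1'f_2'\le0$.
\end{lemma}

\begin{proof}
Let $G_1:=G$ be given by (\ref{G}), and let $G_2:=G(\cdot+\alpha/2)$. Then
$G_i''+G_i\ge0$, and $G_1G_2+G_1'G_2'=\cos(\alpha/2)<0$ off the two corners $0$
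and $\alpha/2$. Let $f_i$ be mollifications of $G_i$. Then $f_i\to G_i$
uniformly, $|f_i'|\le1$, and $f_i'\to G_i'$ uniformly away from the corner of
$G_i$. At the corner of either function, the derivative of the other one is
continuous and vanishes. Hence $f_1f_2+f_1'f_2'\to\cos(\alpha/2)$ uniformly. It
remains to multiply the $f_i$ by a large constant.
\end{proof}

Call a function $\varphi$ {\em spherically concave} if
$(\varphi\circ\gamma)''+\varphi\circ\gamma\le0$ along all unit speed geodesics
$\gamma$. We use two known facts.
\begin{itemize}
\item[(F--1)] Let $Z$ be a compact Alexandrov space of curvature $\ge1$, and let
$\varphi\ge0$ be a Lipschitz, spherically concave function which vanishes exactly
on $\partial Z\ne\emptyset$. Then the warped product $Z\times_\varphi S^1$ has
curvature $\ge1$, provided that the circle is short enough (a special case of
\cite{AB}).
\item[(F--2)] A shortest curve between two regular points of an Alexandrov space
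consists of regular points (\cite{P2}).
\end{itemize}
By (F--2) and approximation, spherical concavity of a continuous function can be
checked on the regular set.

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
Let $\Sigma$ be the spherical suspension of $\R/\alpha\Z$, with the metric
$g_\Sigma=dr^2+\sin^2r\,d\theta^2$. It has curvature $\ge1$. Put
\[
\varphi_i:=\cos r-f_i(\theta)\sin r,\qquad i=1,2 .
\]
A direct computation and Lemma \ref{pair} show that, off the poles,
\begin{gather}
\Hess\varphi_i+\varphi_i\,g_\Sigma=-(f_i''+f_i)\sin r\,d\theta^2\le0,\label{h1}\\
\langle\nabla\varphi_1,\nabla\varphi_2\rangle+\varphi_1\varphi_2
=1+f_1f_2+f_1'f_2'\le0.\label{h2}
\end{gather}
By (\ref{h1}), $\varphi_1$ is spherically concave, and so
$Z_1:=\{\varphi_1\ge0\}$ is convex. By (F--1), $X_1:=Z_1\times_{\varphi_1}S^1$
has curvature $\ge1$ for a short circle. If the circle is short enough, the
regular set of $X_1$ is the smooth part $\{r>0,\ \varphi_1>0\}$.

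Regard $\varphi_2$ as a function on $X_1$. On the regular set, its Hessian is the
direct sum of its Hessian on $\Sigma$ and the number
$\langle\nabla\varphi_1,\nabla\varphi_2\rangle/\varphi_1$ in the direction of the
circle. By (\ref{h1}) and (\ref{h2}), $\varphi_2$ is spherically concave on
$X_1$. It takes negative values there, because $f_1$ and $f_2$ are distinct
translates of each other, so that $f_2>f_1$ somewhere. Thus
$Z_2:=\{\varphi_2\ge0\}\subset X_1$ is convex with boundary $\{\varphi_2=0\}$. By
(F--1) again, $X:=Z_2\times_{\varphi_2}S^1$ has curvature $\ge1$ for a short
circle.

Near $E:=\{r=0\}$, the metric of $X$ is
\[
\varphi_1^2\,dx_1^2+\varphi_2^2\,dx_2^2+dr^2+\sin^2r\,d\theta^2,
\qquad\varphi_i^2=1-2rf_i(\theta)+O(r^2).
\]
Hence $E$ is a flat torus, and it is an edge with $C=C_\alpha$ and
$A=r\,\mathrm{diag}(f_1,f_2)$.
\end{proof}

\end{document}
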